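\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\filter}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{Return-time sets and syndetic, idempotent filters\\ in monoids and uncountable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

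\begin{document}
\maketitle

\begin{abstract}
Glasscock and Le characterized the subsets of $\N$ that contain the times at which a point of a minimal system visits an open set. Li and Yang extended the characterization to countable groups. We characterize the sets that are \emph{equal} to such a set of times in every countable cancellative monoid, every commutative monoid of any cardinality, and every subgroup of a direct sum of countable groups. In the cancellative cases, a single point serves for all members of a syndetic, idempotent filter on $S$ with a base of size less than $2^{|S|}$, and this bound cannot be raised. We also answer two further questions of Glasscock and Le, showing in particular that IP$_0^*$ sets are dynamically central syndetic. The case of an arbitrary uncountable group remains open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

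Let $S$ be a monoid with identity $e$, acting by continuous maps on a compact Hausdorff space $X$. When the action is minimal, a set of the form
\[
 R(x,U):=\{s\in S \mid sx\in U\},\qquad x\in X,\quad U\subseteq X\text{ nonempty and open},
\]
will be called a \emph{return-time set}. A subset of $S$ is \emph{dynamically syndetic} if it contains a return-time set, and \emph{dynamically central syndetic} if it contains one with $x\in U$. This paper is about recognizing these sets combinatorially.

Semigroups are included by adjoining an identity. For example, $A\subseteq\N$ is dynamically central syndetic in the sense of \cite{GL1} exactly when $A\cup\{0\}$ is so in $\N_0:=\N\cup\{0\}$.

\subsection{Background: from the integers to countable groups}

Write $s^{-1}A:=\{g\in S\mid sg\in A\}$. A set $A$ is \emph{syndetic} if finitely many sets $s^{-1}A$ cover $S$. Every return-time set $B$ satisfies the following condition:
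\begin{equation}\label{cond}
 \text{for every finite }F\subseteq B,\text{ the set }\ \bigcap_{f\in F}f^{-1}B\ \text{ is syndetic.}
\end{equation}
Glasscock and Le \cite[Theorems A and B]{GL1} proved that a nonempty subset of $\N$ satisfying \eqref{cond} contains a return-time set, and that the dynamically central syndetic sets are the members of syndetic, idempotent filters. They asked for which other groups and semigroups this is true \cite[Question 6.1]{GL1}. Li and Yang \cite[Theorem A]{LY} recently proved it for all countably infinite groups. That is the most general result we know of.

There are several antecedents. Kennedy, Raum, and Salomon \cite{KRS} gave a criterion that constrains the complement of $B$ as well. Thickly syndetic sets were treated in the integers by Glasner and Weiss \cite{GW}, Huang and Ye \cite{HY}, and Dong, Shao, and Ye \cite{DSY}, and in countable groups by Xu and Ye \cite{XY}.

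The constructions in \cite{GL1,LY} meet the requirements for uniform recurrence one after another, along an exhaustion of $S$ by finite sets. They therefore need $S$ to be countable. The one in \cite{LY} also uses inverses, and the one in \cite{GL1} uses dyadic intervals.

\subsection{The main result: a characterization of return-time sets}

Call a monoid \emph{admissible} if it is one of the following:
\begin{enumerate}
 \item[(a)] a countable cancellative monoid;
 \item[(b)] a subgroup of a direct sum of any number of countable groups;
 \item[(c)] a commutative cancellative monoid, of any cardinality.
\end{enumerate}
Examples are $\N_0^d$, $(\N,\cdot)$, finitely generated free monoids, all countable groups, and all abelian groups, such as $\mathbb R$ with the discrete topology.

\begin{Maintheorem}\label{thmA}
Let $S$ be admissible. A nonempty set $B\subseteq S$ is a return-time set if and only if it satisfies \eqref{cond}. If $S$ is countable, the system can be taken to be metrizable. Consequently, for $A\subseteq S$ with $e\in A$, the following are equivalent.
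\begin{enumerate}
 \item The set $A$ is dynamically central syndetic.
 \item Some $B\subseteq A$ contains $e$ and satisfies \eqref{cond}.
 \item The set $A$ belongs to a syndetic, idempotent filter on $S$.
\end{enumerate}
\end{Maintheorem}

Theorem \ref{thmA} contains the characterizations of \cite{GL1,LY} described above, and its proof uses neither. It removes the need for inverses, removes countability in cases (b) and (c), and gives equality in place of containment.

Cancellation cannot simply be dropped. In $(\N_0,\max)$ the set $\N_0\setminus\{1\}$ satisfies \eqref{cond}, although every minimal system is trivial. For commutative monoids we can say exactly what must be added. Call $B\subseteq S$ \emph{saturated} if $s\in B$ and $rs=rt$ together imply $t\in B$.

\begin{Maintheorem}\label{thmB}
Let $S$ be any commutative monoid. A nonempty set $B\subseteq S$ is a return-time set if and only if it is saturated and satisfies \eqref{cond}.
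\end{Maintheorem}

\subsubsection{One point for a whole filter}

Theorem \ref{thmA} assigns a system to each member of a filter separately. Say that a filter $\filter$ is \emph{realized} by a point $x$ of a minimal system if every member of $\filter$ contains $R(x,U)$ for some open $U\ni x$.

\begin{Maintheorem}\label{thmC}
Let $S$ be infinite and admissible, and let $\filter$ be a syndetic, idempotent filter on $S$ whose members contain $e$.
\begin{enumerate}
 \item If $\filter$ has a base of cardinality less than $2^{|S|}$, then $\filter$ is realized by a point of a minimal system. The same point can be chosen to realize the filter of all thickly syndetic sets containing $e$.
 \item The cardinality hypothesis cannot be removed: on $\N_0$ there is such a filter that no point of any minimal system realizes.
\end{enumerate}
\end{Maintheorem}

\subsubsection{An outline of the proofs}

We look for the point inside a minimal left ideal of $\beta S$. If $B$ satisfies \eqref{cond}, there is a minimal ultrafilter $q$ with $B\subseteq R(q,\overline B)$, and the excess $R(q,\overline B)\setminus B$ is \emph{small}, that is, not piecewise syndetic. So it suffices to choose $q$ so that small sets of times can be cut out of its return-time sets.

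Condition \eqref{cond} imposes up to $|S|$ constraints on $q$, and we do not try to meet them by a construction. Instead we build $2^{|S|}$ mutually independent sets, each able to cut out a given small set. Each constraint is incompatible with only finitely many of them, so one of them is compatible with all the constraints. The independent sets come from a single countable construction with labels. In an uncountable group it is run on each coset of a countable normal subgroup, with a label that depends on the coset.

\subsection{Applications to sets of pointwise recurrence}

A set $P\subseteq\N$ is a \emph{set of pointwise recurrence} if it meets every dynamically central syndetic set. Such sets contain configurations $\{x,y,x+y\}$ \cite{GL1}, but need not be IP sets \cite{GL2}. A set is IP$_0^*$ if it meets every set that contains, for each $m$, all nonempty subset sums of some $m$ positive integers. Glasscock and Le asked whether IP$_0^*$ sets are dynamically central syndetic, and noted that the case $m=3$ was open \cite[Question 6.7]{GL1}. The answer is yes.

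An \emph{$(m,p,c)$-set} is a subset of $\N$ of the form
\[
 \Big\{cx_i+\sum_{j=i+1}^m\lambda_jx_j\ \Big|\ 1\le i\le m,\ \lambda_j\in\Z,\ |\lambda_j|\le p\Big\},\qquad x_1,\dots,x_m\in\N .
\]
By Deuber's theorem \cite{De}, for every partition regular finite system of homogeneous linear equations there is a triple $(m,p,c)$ such that each $(m,p,c)$-set contains a solution.

\begin{Maintheorem}\label{thmD}
A set of pointwise recurrence contains an $(m,p,c)$-set for all $m,p,c\in\N$, and hence a solution of every partition regular finite system of homogeneous linear equations. In particular, every IP$_0^*$ set is dynamically central syndetic.
\end{Maintheorem}

In \cite[Question 6.5]{GL1} it is asked whether $A$ must be dynamically central syndetic when the set of $n$ for which $A-n$ is dynamically central syndetic is itself so. The answer is no, even when that set is all of $\N$.

\begin{Maintheorem}\label{thmE}
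There is a set $A\subseteq\N$ that is not dynamically central syndetic, although $A-n$ is dynamically central syndetic for every $n\in\N$.
\end{Maintheorem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects standard facts. Section \ref{sec:first} reduces the problem to the existence of independent families, which are constructed in Section \ref{sec:indep}. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:open} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of large sets}

A finite set $K\subseteq S$ is a \emph{window} for $A\subseteq S$ if for every $g\in S$ there is $k\in K$ with $kg\in A$. Thus $A$ is syndetic when it has a window. A set $N\subseteq S$ is \emph{small} if $\{g\mid Fg\cap N=\emptyset\}$ is syndetic for every finite $F\subseteq S$. The sets that are not small are the \emph{piecewise syndetic} sets, and the complements of small sets are the \emph{thickly syndetic} sets.

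Filters are nonempty and proper. A filter $\filter$ is \emph{syndetic} if all its members are syndetic. It is \emph{idempotent} if $\{s\mid s^{-1}A\in\filter\}\in\filter$ for all $A\in\filter$.

\subsection{Dynamics and ultrafilters}

A \emph{system} is a nonempty compact Hausdorff space on which $S$ acts on the left by continuous maps, with $e$ acting as the identity. It is \emph{minimal} if every orbit is dense. In a minimal system $X$, finitely many preimages of any nonempty open set cover $X$, so return-time sets are syndetic. They satisfy \eqref{cond}, because
\[
 \bigcap_{f\in F}f^{-1}R(x,U)=R\Big(x,\bigcap_{f\in F}f^{-1}U\Big),
\]
and the open set on the right contains $x$ when $F\subseteq R(x,U)$.

We use the semigroup $\beta S$ as in \cite{HS}. It is a system under left multiplication, and it acts on every system by $px:=\lim_{s\to p}sx$. For $A\subseteq S$, the set $\overline A=\{p\in\beta S\mid A\in p\}$ is clopen, and $R(q,\overline A)=\{s\mid s^{-1}A\in q\}$. The smallest ideal $K(\beta S)$ is the union of the minimal left ideals. The following facts are in \cite[Chapters 1, 2, and 4]{HS}.
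\begin{enumerate}
 \item[(F1)] A set $A$ is syndetic if and only if $\overline A$ meets every minimal left ideal. It is small if and only if $\overline A\cap K(\beta S)=\emptyset$.
 \item[(F2)] A minimal left ideal $L$ is a minimal system. Each $q\in L$ satisfies $uq=q$ for some idempotent $u\in L$, and $qu=q$ for every idempotent $u\in L$.
 \item[(F3)] For each idempotent $p$ there is an idempotent $r\in K(\beta S)$ with $r=rp=pr$. If $p\in K(\beta S)$, then $p$ is the only idempotent $r\in\beta S$ with $r=rp=pr$.
\end{enumerate}
By (F1), finite unions of small sets are small, $s^{-1}N$ is small when $N$ is, and a syndetic set stays syndetic when a small set is removed.

\section{First results on small sets and minimal ultrafilters}\label{sec:first}

\subsection{Small sets}

\begin{lemma}\label{lem:small}
Let $S$ be an infinite cancellative monoid.
\begin{enumerate}
 \item If $N$ is small, $W$ is finite, and $a\in S$, then $W(N\cup\{a\})$ is small.
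 \item For every finite $V\subseteq S$ there is a syndetic set $\Delta$ such that the sets $Vd$, $d\in\Delta$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Left multiplication by $s\in S$ is injective on $S$, hence on $\beta S$. Suppose $sN$ is not small. Then $sp\in K(\beta S)$ for some $p\in\overline N$. By (F2), $spu=sp$ for some $u\in K(\beta S)$. So $p=pu\in K(\beta S)$, a contradiction. Next, $\beta S\setminus S$ is a proper left ideal, so $\beta S\,e=\beta S$ is not a minimal left ideal and $\{e\}$ is small. The claim follows by taking translates and finite unions.

(2) Join distinct $d,d'\in S$ if $Vd\cap Vd'\ne\emptyset$. By left cancellation this graph has degree at most $|V|^2$, so it has a proper finite coloring. Fix $q\in K(\beta S)$ and a color class $E\in q$. The set $\Delta:=R(q,\overline E)$ is syndetic by (F2). If $d\ne d'$ lie in $\Delta$, there is $g$ with $dg,d'g\in E$. These two elements are distinct, so $Vdg\cap Vd'g=\emptyset$, and hence $Vd\cap Vd'=\emptyset$.
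\end{proof}

For $\Z$, a statement of the following kind appears in \cite[Section 2]{Ko}.

\begin{lemma}\label{lem:excess}
Let $S$ be any monoid. If $B\subseteq S$ satisfies \eqref{cond} and $q\in\beta S$ satisfies $B\subseteq R(q,\overline B)$, then $N:=R(q,\overline B)\setminus B$ is small.
\end{lemma}

\begin{proof}
Fix a finite $F\subseteq S$ and put $m(g):=|\{f\in F\mid fg\in B\}|$. Let $M$ be the set of $g$ at which $m$ is largest, and fix $g_0\in M$. The set $D:=\{d\mid (Fg_0\cap B)d\subseteq B\}$ is syndetic by \eqref{cond}. Since $g_0D\subseteq M$, the set $M$ is syndetic.

Suppose that $g\in M$, $f\in F$, and $fg\in N$. Then $E:=(Fg\cap B)\cup\{fg\}$ is a finite subset of $R(q,\overline B)$, so $Ed\subseteq B$ for some $d$. This gives $m(gd)>m(g)$, which is impossible. Hence $Fg\cap N=\emptyset$ for all $g\in M$.
\end{proof}

\subsection{Isolating ultrafilters}

\begin{definition}
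An ultrafilter $q\in K(\beta S)$ is \emph{isolating} if $aq$ lies outside the closure of $Nq$ whenever $N$ is small and $a\in S\setminus N$.
\end{definition}

\begin{lemma}\label{lem:exact}
Let $L$ be a minimal left ideal and let $q\in L$ be isolating. If $B$ satisfies \eqref{cond} and $B\subseteq R(q,\overline B)$, then $B=R(q,U)$ for some open $U\subseteq L$.
\end{lemma}

\begin{proof}
The set $N:=R(q,\overline B)\setminus B$ is small by Lemma \ref{lem:excess}. Let $U$ be $L\cap\overline B$ with the closure of $Nq$ removed. Then $R(q,U)\subseteq R(q,\overline B)\setminus N=B$. Conversely, every $a\in B$ satisfies $aq\in U$, because $q$ is isolating.
\end{proof}

To produce isolating ultrafilters we use the sets
\[
 I_a(B,F):=\{g\in S\mid ag\in B\text{ and }Fg\cap B=\emptyset\},\qquad a\in S,\quad B,F\subseteq S.
\]

\begin{definition}\label{def:indep}
A monoid $S$ of infinite cardinality $\kappa$ has \emph{independent avoidance} if, for every small $N\subseteq S$ and every $a\in S\setminus N$, there are sets $B_\xi\subseteq S$, $\xi\in\{0,1\}^\kappa$, with the following property. For all distinct $\xi_1,\dots,\xi_r$, all $s_1,\dots,s_r\in S$, and all finite $F\subseteq N$,
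\begin{equation}\label{eq:indep}
 \bigcap_{j=1}^r s_j^{-1}I_a(B_{\xi_j},F)\quad\text{is syndetic.}
\end{equation}
\end{definition}

The counting in the next proof is a combinatorial form of a known principle: a minimal system can be correlated with only a few members of a family of disjoint systems. Compare \cite{GL2}, and see \cite{GTWZ} for large disjoint families over countable groups.

\begin{proposition}\label{prop:isolating}
Let $S$ have independent avoidance and cardinality $\kappa$, and let $L$ be a minimal left ideal. Let $\D$ be a collection of fewer than $2^\kappa$ subsets of $S$ such that
\[
 L(\D):=L\cap\bigcap_{D\in\D}\overline D\ne\emptyset .
\]
Then $L(\D)$ contains an isolating ultrafilter.
\end{proposition}

\begin{proof}
First fix a small set $N$ and $a\notin N$, and take $(B_\xi)$ as in Definition \ref{def:indep}. Let $D$ be a finite intersection of members of $\D$, and let $F\subseteq N$ be finite. Call $\xi$ \emph{bad} for $(D,F)$ if no $p\in L$ contains $D\cap I_a(B_\xi,F)$.

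Since $L\cap\overline D$ is nonempty and open in $L$, there is a finite $K\subseteq S$ such that each $p\in L$ has $kp\in\overline D$ for some $k\in K$. We claim that fewer than $|K|$ indices are bad. Otherwise choose distinct bad indices $\xi_k$, $k\in K$. By \eqref{eq:indep} and (F1), some $p\in L$ contains $k^{-1}I_a(B_{\xi_k},F)$ for every $k\in K$. Choose $k\in K$ with $kp\in\overline D$. Then $kp\in L$ contains $D\cap I_a(B_{\xi_k},F)$, a contradiction.

There are at most $\max(|\D|,\kappa)<2^\kappa$ pairs $(D,F)$, so some $\xi$ is bad for none of them. By compactness, $L(\D')\ne\emptyset$ for
\[
 \D':=\D\cup\{I_a(B_\xi,F)\mid F\subseteq N\text{ finite}\}.
\]
Every $q\in L(\D')$ satisfies $aq\in\overline{B_\xi}$ and $Nq\cap\overline{B_\xi}=\emptyset$. So $aq$ lies outside the closure of $Nq$.

Now list all pairs $(N,a)$ in a sequence indexed by the cardinal $2^\kappa$. Apply this step to each pair in turn, taking unions at limit stages. Each step adds at most $\kappa$ sets, so before stage $\alpha<2^\kappa$ the collection has size at most $\max(|\D|,\kappa,|\alpha|)<2^\kappa$. The corresponding closed subsets of $L$ decrease and are nonempty, by compactness at limit stages. Any point in their intersection is isolating.
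\end{proof}

\section{Independent families}\label{sec:indep}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:indep}
Every infinite admissible monoid has independent avoidance.
\end{theorem}

\subsection{A countable construction with labels}

The next proposition is proved by placing tiles from large scales down to small ones. This device is common in the subject; see for instance \cite{GJS,LY}. Here the tiles need not contain copies of one another, since each tile is a piece of a small set and leaves room for the smaller ones.

\begin{proposition}\label{prop:core}
Let $C$ be a countably infinite cancellative monoid. Suppose that either $H=C$, or $C$ is a group and $H$ is an infinite normal subgroup. Let $N$ be a small subset of the monoid $H$, and let $a\in H\setminus N$. For $n\in\N$, let $F_n\subseteq N$ be finite and let $A_n\subseteq C$ be finite and nonempty. Put $Z:=\prod_nA_n$.

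Then there are sets $E_z\subseteq C$, $z\in Z$, and finite sets $K_n\subseteq H$ with the following property. For all $n\in\N$, all $z_1,\dots,z_n\in Z$, and all $g\in C$, there is $k\in K_n$ such that
\begin{equation}\label{eq:core}
 z_j(n)\,k\,g\in I_a(E_{z_j},F_n)\qquad\text{for } j=1,\dots,n.
\end{equation}
\end{proposition}

\begin{proof}
Put $N':=N\cup\{a\}$ and $T_n:=F_n\cup\{a\}$. We first choose sets $\Delta_n\subseteq C$ and $K_n\subseteq H$, and finite sets $\{e\}=W_0\subseteq W_1\subseteq\cdots$ in $H$, none of which depends on $z$. Suppose that $W:=W_{n-1}$ has been chosen.

\medskip\noindent\emph{Step 1: candidate positions.} There are a set $\Delta_n\subseteq C$ and a finite set $R_0\subseteq H$ such that
\begin{enumerate}
 \item[(i)] $R_0g\cap\Delta_n\neq\emptyset$ for every $g\in C$;
 \item[(ii)] for each $b\in A_n$, the sets $WT_nbd$, $d\in\Delta_n$, are pairwise disjoint.
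\end{enumerate}
If $H=C$, apply Lemma \ref{lem:small}(2) to $WT_nA_n$. In the group case, apply it in $H$ to $\bigcup_{b\in A_n}b^{-1}WT_nb$ to obtain $\Delta\subseteq H$. Then let $\Delta_n$ be the union of the sets $\Delta y$, where $y$ runs over representatives of the cosets of $H$.

\medskip\noindent\emph{Step 2: finding room.} For a finite $V\subseteq H$, call $\Phi\subseteq C$ \emph{$V$-sparse} if $\Phi=\bigcup_iWT^io_i$, where $T^i\subseteq N'$, $o_i\in C$, and the sets $VT^io_i$ are pairwise disjoint. The union may be empty. Enlarging $V$ makes the condition stronger. We claim:
\begin{quote}
For every finite $Q\subseteq H$ there are finite $K,V\subseteq H$ such that, for every $V$-sparse $\Phi$ and every $g\in C$, some $k\in K$ has $Qkg\cap\Phi=\emptyset$.
\end{quote}
By Lemma \ref{lem:small}(1), there is a finite $K'\subseteq H$ such that every $h\in H$ has $Qk'h\cap WN'=\emptyset$ for some $k'\in K'$. Put
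\[
 K:=\{e\}\cup K'Q,\qquad V:=W\cup QK'W.
\]
If $Qg\cap\Phi=\emptyset$, take $k=e$. Otherwise $yg=wto_i$ for some $i$ and some $y\in Q$, $w\in W$, $t\in T^i$. Choose $k'\in K'$ for $h=wt$, and take $k=k'y$. The set $Qkg=Qk'wto_i$ misses $WT^io_i$ by right cancellation. It is contained in $VT^io_i$, so it misses $WT^{i'}o_{i'}\subseteq VT^{i'}o_{i'}$ for every $i'\ne i$. This proves the claim.

The claim remains true with $Q$ replaced by $QbR$, where $b\in C$ and $R\subseteq H$ is finite. This is clear if $H=C$. In the group case, apply the claim to $QbRb^{-1}\subseteq H$ and the point $bg$, and replace $K$ by $b^{-1}Kb$.

\medskip\noindent\emph{Step 3: finding room $n$ times at once.} For $j=1,\dots,n$ in turn, choose finite $K^{(j)},V^{(j)}\subseteq H$ that satisfy the claim for all the sets $WT_nbR_{j-1}$, $b\in A_n$, and put $R_j:=R_{j-1}K^{(j)}$. Define
\[
 K_n:=R_n,\qquad W_n:=W\cup V^{(1)}\cup\dots\cup V^{(n)}.
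\]
These sets have the following property.
\begin{quote}
$(\dagger)$ If $\Phi_1,\dots,\Phi_n$ are $W_n$-sparse, $b_1,\dots,b_n\in A_n$, and $g\in C$, then some $k\in K_n$ has $kg\in\Delta_n$ and $WT_nb_jkg\cap\Phi_j=\emptyset$ for all $j$.
\end{quote}
Indeed, for $j=n,n-1,\dots,1$ choose $k_j\in K^{(j)}$ with
\[
 WT_nb_jR_{j-1}\,k_j\cdots k_ng\cap\Phi_j=\emptyset .
\]
By (i), choose $k_0\in R_0$ with $k_0k_1\cdots k_ng\in\Delta_n$. Since $k_0\cdots k_{j-1}\in R_{j-1}$ for every $j$, the element $k=k_0\cdots k_n$ is as required. This completes the recursion.

\medskip\noindent\emph{Step 4: placing the tiles.} Fix $z\in Z$ and $M\in\N$. For $n=M,M-1,\dots,1$ define
\[
 \Phi^z_n:=\bigcup_{n<m\le M}\ \bigcup_{o\in O^z_m}W_{n-1}T_mo,
 \qquad
 O^z_n:=\{o\in z(n)\Delta_n\mid W_{n-1}T_no\cap\Phi^z_n=\emptyset\}.
\]
Let $(m,o)\ne(m',o')$, where $m\le m'$, $o\in O^z_m$, and $o'\in O^z_{m'}$. Then
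\[
 W_{m-1}T_mo\cap W_{m-1}T_{m'}o'=\emptyset,
\]
by (ii) if $m=m'$ and by the definition of $O^z_m$ if $m<m'$. It follows that the tiles $T_mo$ are pairwise disjoint. It also follows that $\Phi^z_n$ is $W_n$-sparse in the sense of stage $n$, since $W_n\subseteq W_{m-1}$ for $m>n$.

Put $E_z^M:=\bigcup_{n\le M}aO^z_n$. If $o\in O^z_n$ and $f\in F_n$, then $fo\ne ao$, and $fo$ lies in no tile other than $T_no$. Hence $O_n^z\subseteq I_a(E_z^M,F_n)$. Now apply $(\dagger)$ with $\Phi_j=\Phi_n^{z_j}$ and $b_j=z_j(n)$. It gives $k\in K_n$ with $z_j(n)kg\in O_n^{z_j}$ for all $j$. So the sets $E_z^M$ have the required property for all $n\le M$.

Finally, let $(E_z)_{z\in Z}$ be a cluster point of the sequence $(E_z^M)_{z\in Z}$ in the compact space $\{0,1\}^{Z\times C}$. For fixed $n,z_1,\dots,z_n,g$, the existence of $k\in K_n$ satisfying \eqref{eq:core} depends on finitely many coordinates. It therefore passes to the cluster point.
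\end{proof}

\subsection{Countable cancellative monoids}

Here and below, the indices $\xi$ are handled as in Hausdorff's construction of large independent families of sets.

\begin{proof}[Proof of Theorem \ref{thm:indep} for countable $S$]
Let $N$ be small and $a\notin N$. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $N$. There are countably many functions $\{0,1\}^\N\to S$ that depend on finitely many coordinates. List them as $\psi_1,\psi_2,\dots$, each one infinitely often, and let $A_n$ be the range of $\psi_n$.

Apply Proposition \ref{prop:core} with $H=C=S$. Put $z_\xi:=(\psi_n(\xi))_{n}$ and $B_\xi:=E_{z_\xi}$. Given $\xi_j$, $s_j$, and $F$ as in Definition \ref{def:indep}, choose $n\ge r$ such that $F\subseteq F_n$ and $\psi_n(\xi_j)=s_j$ for all $j$. Then $K_n$ is a window for the set in \eqref{eq:indep}.
\end{proof}

\subsection{Subgroups of direct sums}

Let $G$ be a subgroup of $\bigoplus_{\alpha\in\Lambda}C_\alpha$, where each $C_\alpha$ is a countable group, and suppose that $\kappa:=|G|$ is uncountable. Write $\supp g$ for the finite set of coordinates at which $g$ is not the identity, and $\supp F$ for the union of the supports of the elements of $F$.

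For countable $\Lambda_0\subseteq\Lambda$, the set
\[
 H:=\{g\in G\mid \supp g\subseteq\Lambda_0\}
\]
is a countable normal subgroup. We have $Hf=Hf'$ exactly when $f$ and $f'$ agree outside $\Lambda_0$. The next lemma attaches labels to the cosets of $H$.

\begin{lemma}\label{lem:labels}
There are functions $\zeta_{\xi,n}\colon G\to\F_2^n$, for $\xi\in\{0,1\}^\kappa$ and $n\in\N$, that are constant on the cosets of $H$ and have the following property. Let $(\xi_i,f_i)$, $1\le i\le\ell$, be such that the pairs $(\xi_i,Hf_i)$ are distinct. Then for all sufficiently large $n$ and all $v_1,\dots,v_\ell\in\F_2^n$, the set
\[
 \{g\in G\mid \zeta_{\xi_i,n}(f_ig)=v_i\text{ for all }i\}
\]
is syndetic.
\end{lemma}

\begin{proof}
Let $\Theta$ be a maximal set of nonidentity elements of $G$ whose supports are disjoint from one another and from $\Lambda_0$. Then $|\Theta|=\kappa$. Otherwise the restriction of $G$ to the coordinates in $\Lambda_0\cup\supp\Theta$ would have an image of size less than $\kappa$, and a nontrivial element of its kernel could be added to $\Theta$.

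Partition $\Theta$ into sets $\Theta_1,\Theta_2,\dots$ of size $\kappa$. Call a finite $F\subseteq G$ \emph{$n$-free} if $\supp F\cap\supp\Theta_n=\emptyset$. Every finite set is $n$-free for all large $n$. We need two kinds of auxiliary functions.

For $t\in\Theta$, fix $\alpha_t\in\supp t$. Choose a maximal independent set in the graph on $C_{\alpha_t}$ that joins $y$ to $t(\alpha_t)y$. Its indicator function, after adding a constant, gives a function $\varphi_t\colon G\to\F_2$ with three properties:
\begin{itemize}
 \item $\varphi_t$ depends only on the coordinate $\alpha_t$;
 \item $\varphi_t(g)=0$ if $\alpha_t\notin\supp g$;
 \item the values $\varphi_t(g)$, $\varphi_t(tg)$, $\varphi_t(t^2g)$ are never all equal.
\end{itemize}

For each finite $F\subseteq G$, choose a function $\chi_F$ on $G$ with finite range that depends only on the coordinates in $J:=\supp F\setminus\Lambda_0$ and satisfies
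\[
 \chi_F(fg)\ne\chi_F(f'g)\qquad\text{whenever } g\in G,\ f,f'\in F,\ Hf\ne Hf'.
\]
Such a function comes from a proper finite coloring of the bounded-degree graph on $\bigoplus_{\alpha\in J}C_\alpha$ that joins $f|_J\,y$ to $f'|_J\,y$ whenever $f|_J\neq f'|_J$.

An \emph{$n$-task} is a pair $(F,\psi)$, where $F$ is $n$-free and $\psi\colon\{0,1\}^\kappa\times\chi_F(G)\to\F_2^n$ depends on only finitely many coordinates of its first argument. There are at most $\kappa$ such tasks. Assign distinct elements $t(F,\psi)\in\Theta_n$ to them, and define
\[
 \zeta_{\xi,n}(g):=\sum_{n\text{-tasks }(F,\psi)}\varphi_{t(F,\psi)}(g)\,\psi\big(\xi,\chi_F(g)\big).
\]
For each $g$ only finitely many terms are nonzero. No term involves a coordinate in $\Lambda_0$, so the sum is constant on the cosets of $H$.

Let $(F,\psi)$ be an $n$-task and put $t=t(F,\psi)$. Multiplication by $t$ changes no $\chi_{F'}$ with $F'$ $n$-free, and no $\varphi_{t'}$ with $t'\ne t$. Also, each $f\in F$ has support disjoint from that of $t$. Hence, for $f\in F$ and $j\in\{1,2\}$,
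\begin{equation}\label{eq:toggle}
 \zeta_{\xi,n}(ft^jg)-\zeta_{\xi,n}(fg)=\big(\varphi_t(t^jg)-\varphi_t(g)\big)\,\psi\big(\xi,\chi_F(fg)\big).
\end{equation}

Now let $F:=\{f_1,\dots,f_\ell\}$, and let $n$ be such that $F$ is $n$-free. Choose a finite $Y\subseteq\kappa$ on which unequal $\xi_i$ have unequal restrictions. Let $\Psi$ be the finite set of those $\psi$ for which $(F,\psi)$ is an $n$-task and $\psi$ depends on $\xi$ only through $\xi|_Y$. For any $g\in G$, the pairs $(\xi_i|_Y,\chi_F(f_ig))$ are distinct. So some $\psi\in\Psi$ satisfies
\[
 \psi\big(\xi_i,\chi_F(f_ig)\big)=v_i-\zeta_{\xi_i,n}(f_ig)\qquad\text{for all }i.
\]
Put $t=t(F,\psi)$ and choose $j\in\{1,2\}$ with $\varphi_t(t^jg)\ne\varphi_t(g)$. By \eqref{eq:toggle}, $\zeta_{\xi_i,n}(f_it^jg)=v_i$ for all $i$. Thus $\{t(F,\psi)^j\mid\psi\in\Psi,\ j=1,2\}$ is a window for the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep} for $G$]
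Let $N\subseteq G$ be small and $a\notin N$. Choose $\Lambda_0$ so that $H$ is infinite, contains $a$, and satisfies, for every finite $Q\subseteq H$:
\begin{enumerate}
 \item[(H1)] the set $\{g\in G\mid Qg\cap N=\emptyset\}$ has a window contained in $H$;
 \item[(H2)] if $Qg\subseteq N$ for some $g\in G$, then $Qh\subseteq N$ for some $h\in H$.
\end{enumerate}
To arrange this, start with a countable set of coordinates that supports $a$ and infinitely many elements of $G$. Enlarge it countably many times, each time adding the supports of witnesses for the countably many $Q$ seen so far.

Let $\pi\colon G\to\bigoplus_{\alpha\in\Lambda_0}C_\alpha$ be the projection and let $C:=\pi(G)$. We identify $H$ with $\pi(H)$, a normal subgroup of the countable group $C$. By (H1), $N\cap H$ is small in $H$. Choose finite sets $F_n$ increasing to $N\cap H$, and maps $\gamma_n\colon\F_2^n\to C$ whose ranges $A_n$ increase to $C$. Let $E_z$ and $K_n$ be given by Proposition \ref{prop:core}, applied to $N\cap H$. Define
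\[
 z_\xi(g):=\big(\gamma_n(\zeta_{\xi,n}(g))\big)_n\in Z,
 \qquad
 B_\xi:=\{g\in G\mid \pi(g)\in E_{z_\xi(g)}\}.
\]
Since $z_\xi$ is constant on the cosets of $H$, for $y\in G$ and $F^*\subseteq H$ we have
\begin{equation}\label{eq:lift}
 \pi(y)\in I_a(E_{z_\xi(y)},F^*)\quad\Longrightarrow\quad y\in I_a(B_\xi,F^*).
\end{equation}

Let $\xi_j$, $s_j$, and $F$ be as in Definition \ref{def:indep}. Write
\[
 F=Q_0\cup Q_1y_1\cup\dots\cup Q_my_m,
\]
where each $Q_l\subseteq H$ and the cosets $H,Hy_1,\dots,Hy_m$ are distinct. By (H2), there are $h_l\in H$ with $Q_lh_l\subseteq N$ for $l\ge1$. Put
\[
 b_0:=e,\qquad b_l:=h_l^{-1}y_l,\qquad F^*:=Q_0\cup\bigcup_{l\ge1}Q_lh_l\subseteq N\cap H .
\]
Then $F\subseteq\bigcup_{l=0}^mF^*b_l$. So, with $f_{jl}:=b_ls_j$, the set in \eqref{eq:indep} contains
\begin{equation}\label{eq:target}
 \bigcap_{j,l}f_{jl}^{-1}I_a(B_{\xi_j},F^*).
\end{equation}

The pairs $(\xi_j,Hf_{jl})$ are distinct. Take $n\ge r(m+1)$ so large that $F^*\subseteq F_n$, every $\pi(f_{jl})$ lies in $A_n$, and Lemma \ref{lem:labels} applies to these pairs. Then
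\[
 D:=\{g\in G\mid z_{\xi_j}(f_{jl}g)(n)=\pi(f_{jl})\text{ for all }j,l\}
\]
is syndetic. Fix $g\in D$. Apply Proposition \ref{prop:core} to the point $\pi(g)$ and the labels $z_{jl}:=z_{\xi_j}(f_{jl}g)$, repeating labels if there are fewer than $n$. It gives $k\in K_n$ with
\[
 \pi(f_{jl}kg)\in I_a(E_{z_{jl}},F^*)\qquad\text{for all }j,l.
\]
Since $H$ is normal, $z_{\xi_j}(f_{jl}kg)=z_{jl}$. By \eqref{eq:lift}, $kg$ lies in the set \eqref{eq:target}. Hence, if $K$ is a window for $D$, then $K_nK$ is a window for that set.
\end{proof}

\subsection{Commutative cancellative monoids}

\begin{proof}[End of the proof of Theorem \ref{thm:indep}]
It remains to treat an uncountable commutative cancellative monoid $S$, which we write additively. Its group of differences $G$ has the same cardinality. It embeds in a divisible abelian group, and such a group is a direct sum of copies of $\mathbb Q$ and of Pr\"ufer groups. So $G$ has independent avoidance. To transfer this to $S$, we use that every finite subset of $G$ has a translate, by an element of $S$, that lies in $S$.

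First, a small subset $N$ of $S$ is small in $G$. Given a finite $F\subseteq G$, choose $s\in S$ with $F+s\subseteq S$. Let $K\subseteq S$ be a window in $S$ for $\{g\in S\mid(F+s+g)\cap N=\emptyset\}$. For $g\in G$, either $F+g$ misses $S$, or $f+g\in S$ for some $f\in F$. In the second case, $F+(s+k+f)+g$ misses $N$ for some $k\in K$. So $\{0\}\cup(s+K+F)$ is a window in $G$ for $\{g\in G\mid(F+g)\cap N=\emptyset\}$.

Second, if $D\subseteq G$ has a window $K$ in $G$ and $K+s\subseteq S$, then $K+s$ is a window in $S$ for $D\cap S$.

Thus, if $(B_\xi)$ satisfies Definition \ref{def:indep} for $(N,a)$ in $G$, then $(B_\xi\cap S)$ satisfies it in $S$.
\end{proof}

\section{Proofs of Theorems A, B, C, D, and E}\label{sec:proofs}

\subsection{Return-time sets: proof of Theorems \ref{thmA} and \ref{thmB}}

For a member $A$ of a syndetic, idempotent filter $\filter$, put
\[
 A^\star:=\{s\in A\mid s^{-1}A\in\filter\}\in\filter .
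\]
If $s\in A^\star$, then $s^{-1}A^\star=(s^{-1}A)^\star\in\filter$. Hence $A^\star$ satisfies \eqref{cond}. It contains $e$ if $A$ does.

\begin{proof}[Proof of Theorem \ref{thmA}]
We saw in Section \ref{sec:prelim} that return-time sets satisfy \eqref{cond}. Conversely, let $B\neq\emptyset$ satisfy \eqref{cond}. If $S$ is finite, then it is a group and $B=R(e,B)$ for the action of $S$ on itself. So let $S$ be infinite, and fix a minimal left ideal $L$.

Put $\D:=\{f^{-1}B\mid f\in B\}$. By \eqref{cond}, (F1), and compactness, $L(\D)\ne\emptyset$. Also $|\D|\le|S|<2^{|S|}$. By Theorem \ref{thm:indep} and Proposition \ref{prop:isolating}, there is an isolating $q\in L$ with $B\subseteq R(q,\overline B)$. Lemma \ref{lem:exact} gives $B=R(q,U)$ for an open $U\subseteq L$.

Suppose that $S$ is countable. For each $b\in B$ choose a clopen set $U_b\subseteq U$ containing $bq$. The map
\[
 L\to\{0,1\}^{B\times S},\qquad p\mapsto\big(1_{U_b}(sp)\big)_{b,s},
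\]
is continuous, and it is equivariant for the action $(t\omega)(b,s)=\omega(b,st)$. Its image is a metrizable minimal system. The set $B$ is the set of times at which the image of $q$ visits the open set $\{\omega\mid\omega(b,e)=1\text{ for some }b\}$.

Since $e\in R(x,U)$ exactly when $x\in U$, statements (1) and (2) are equivalent. If (3) holds, then $B=A^\star$ gives (2). If (1) holds with the point $x$, consider the filter generated by the sets $R(x,U)$ with $U\ni x$ open. It is syndetic and contains $A$. It is idempotent because, for $s\in R(x,U)$, the set $s^{-1}R(x,U)=R(x,s^{-1}U)$ is again a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $X$ be a minimal system. Each $r\in S$ maps $X$ onto itself, because $rX$ is closed and invariant. So $rs=rt$ implies that $s$ and $t$ act in the same way on $X$. Hence return-time sets are saturated.

Conversely, write $s\sim t$ if $rs=rt$ for some $r\in S$. This is a congruence, and $S':=S/{\sim}$ is commutative and cancellative. Let $\phi\colon S\to S'$ be the quotient map, and let $B\ne\emptyset$ be saturated and satisfy \eqref{cond}. Images of syndetic sets under $\phi$ are syndetic, so $\phi(B)$ satisfies \eqref{cond}. By Theorem \ref{thmA}, $\phi(B)$ is a return-time set of a minimal $S'$-system. Letting $S$ act through $\phi$ shows that $B=\phi^{-1}(\phi(B))$ is a return-time set.
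\end{proof}

\subsection{Realizing filters: proof of Theorem \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Let $\D$ be a base of $\filter$ of size less than $2^{|S|}$, and let $L$ be a minimal left ideal. By (F1) and compactness, $L(\D)\neq\emptyset$. By Theorem \ref{thm:indep} and Proposition \ref{prop:isolating}, there is an isolating $q\in L$ with $\filter\subseteq q$.

Let $A\in\filter$. For $s\in A^\star$ we have $s^{-1}A^\star\in\filter\subseteq q$, so $A^\star\subseteq R(q,\overline{A^\star})$. By Lemma \ref{lem:exact}, $A^\star=R(q,U)$ with $U\subseteq L$ open. Since $e\in A^\star$, we have $q\in U$. Thus $q$ realizes $\filter$. If $N$ is small and $e\notin N$, then $q$ has a neighborhood that misses $Nq$, which gives the second assertion.

(2) Let $P$ be the set of nonempty finite sums of distinct powers of $10$. It has upper Banach density zero, so it is small. It belongs to an idempotent $p\in\beta\N_0$ \cite[Theorem 5.12]{HS}. By (F3), there is an idempotent $u$ in a minimal left ideal $L$ with $p+u=u$.

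Let $\filter$ be generated by the sets $R(u,U)\setminus N$, where $U\subseteq L$ is an open neighborhood of $u$ and $N\subseteq\N$ is small. These sets are syndetic, contain $0$, and are closed under finite intersections. If $B$ is one of them and $s\in B$, then $B-s$ is another. So $\filter$ is a syndetic, idempotent filter. Note that $\N_0\setminus P\in\filter$.

Suppose that a point $x$ of a minimal system $X$ realizes $\filter$. Then every $v\in\beta\N_0$ with $vx=x$ contains $\filter$. The set $Lx$ is closed and invariant, so it equals $X$, and some $v\in L$ has $vx=x$. This $v$ contains $R(u,U)$ for all $U\ni u$, so $v+u=u$. By (F2), $v+u=v$. Hence $v=u$ and $ux=x$. It follows that $px=p(ux)=ux=x$, and so $\filter\subseteq p$. This is impossible, since $P\in p$.
\end{proof}

\subsection{Linear configurations: proof of Theorem \ref{thmD}}

Fix a set of pointwise recurrence $P\subseteq\N$. By Theorem \ref{thmA}, or by \cite[Theorem B]{GL1}, $P$ meets every subset of $\N_0$ that contains $0$ and satisfies \eqref{cond}.

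\begin{lemma}\label{lem:project}
Let $d\ge0$ and $c\in\N$. If $D\subseteq\Z^d\times\Z$ contains $0$ and satisfies \eqref{cond}, then $N:=\{(h,n)\in D\mid cn\in P\}$ is piecewise syndetic.
\end{lemma}

\begin{proof}
Suppose that $N$ is small. Then $D\setminus N$ contains $0$ and satisfies \eqref{cond}, because removing finitely many translates of $N$ preserves syndeticity. Projections of syndetic sets are syndetic, so the projection $B\subseteq\Z$ of $D\setminus N$ to the last coordinate also contains $0$ and satisfies \eqref{cond}. The same is then true of $cB\cap\N_0$ in $\N_0$. But this set misses $P$, a contradiction.
\end{proof}

The next lemma refines the theorem of Furstenberg and Glasner \cite{FG} that the arithmetic progressions in a piecewise syndetic set form a piecewise syndetic set. The uniform recurrence of the diagonal point in its proof is a standard argument that goes back to \cite{FK}.

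\begin{lemma}\label{lem:step}
Let $E\subseteq\Z^d$ be piecewise syndetic, let $V\subseteq\Z^d$ be finite and nonempty, and let $c\in\N$. Then
\[
 E^+:=\{(h,cn)\in\Z^d\times P\mid n\in\Z\text{ and } h+nv\in E\text{ for all }v\in V\}
\]
is piecewise syndetic in $\Z^{d+1}$.
\end{lemma}

\begin{proof}
Choose a minimal left ideal $L\subseteq\beta\Z^d$, a point $q\in L\cap\overline E$, and an idempotent $u\in L$ with $u+q=q$. Let $\Z^{d+1}$ act on $L^V$ by
\[
 (h,n)\,(y_v)_{v\in V}:=(h+nv+y_v)_{v\in V},
\]
and let $y:=(q,\dots,q)$.

We claim that the orbit closure of $y$ is minimal. Let $\theta_v\colon\beta\Z^{d+1}\to\beta\Z^d$ be the continuous homomorphism extending $(h,n)\mapsto h+nv$. Let $u'$ be the copy of $u$ on $\Z^d\times\{0\}$. By (F3), there is an idempotent $r\in K(\beta\Z^{d+1})$ with $r=r+u'=u'+r$. Since $\theta_v(u')=u$, (F3) gives $\theta_v(r)=u$ for every $v$. Hence $ry=y$. The orbit closure of $y$ is therefore the image of the minimal left ideal $\beta\Z^{d+1}+r$, which proves the claim.

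Put $E':=R(q,\overline E)$. By the claim,
\[
 D:=\{(h,n)\mid h+nv\in E'\text{ for all }v\in V\}
\]
is a return-time set, and it contains $0$. By Lemma \ref{lem:project}, $N:=\{(h,n)\in D\mid cn\in P\}$ is piecewise syndetic. Every finite subset of $E'$ has a translate in $E$. So every finite subset of $N$ has a translate, by a vector $(w,0)$, in
\[
 \{(h,n)\mid cn\in P\text{ and }h+nv\in E\text{ for all }v\in V\}.
\]
This set is therefore piecewise syndetic. So is its image $E^+$ under $(h,n)\mapsto(h,cn)$, an isomorphism onto a subgroup of finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Fix $p$ and $c$. Let $E_m$ be the set of $y\in\Z\times(c\Z)^{m-1}$ such that
\[
 y_i+\sum_{j=i+1}^m\lambda_j\,y_j/c\in P\qquad\text{for all }i\le m\text{ and all integers }|\lambda_j|\le p .
\]
We show by induction that $E_m$ is piecewise syndetic in $\Z^m$. For $E_1=P$, this is Lemma \ref{lem:project} with $d=0$, $D=\Z$, and $1$ in place of $c$.

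For the inductive step, apply Lemma \ref{lem:step} to $E_m$ and $V:=\{\lambda e_i\mid i\le m,\ |\lambda|\le p\}$, where the $e_i$ are the standard basis vectors. Let $(y,cn)\in E_m^+$. Then $y\in E_m$ and $cn\in P$. For $i\le m$ and $|\lambda|\le p$, the relation $y+n\lambda e_i\in E_m$ gives
\[
 y_i+\sum_{j=i+1}^m\lambda_j\,y_j/c+\lambda n\in P .
\]
Thus $E_m^+\subseteq E_{m+1}$, completing the induction.

For any $y\in E_{m+1}$, the positive integers $x_j:=y_{j+1}/c$, $1\le j\le m$, generate an $(m,p,c)$-set in $P$. Taking $p=c=1$ shows that $P$ contains all nonempty subset sums of $x_1,\dots,x_m$. Hence the complement of an IP$_0^*$ set is not a set of pointwise recurrence. Equivalently, an IP$_0^*$ set is dynamically central syndetic.
\end{proof}

\subsection{Translates: proof of Theorem \ref{thmE}}

\begin{proof}[Proof of Theorem \ref{thmE}]
Fix $\rho\colon\N_0\to\N_0$ taking every value infinitely often. For $n=2^{k_1}+\dots+2^{k_r}$ with $k_1<\dots<k_r$, put
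\[
 \lo(n):=k_1,\qquad \hi(n):=k_r,\qquad w(n):=|\{i<r\mid\rho(k_{i+1})=k_i\}|.
\]
Write $[\,\cdot\,]$ for the indicator of a statement. If $\hi(n)<\lo(m)$, then
\begin{equation}\label{eq:junction}
 w(n+m)=w(n)+w(m)+[\rho(\lo(m))=\hi(n)].
\end{equation}
Let $A:=\{n\in\N\mid w(n)\text{ is odd}\}$.

Suppose that $A$ is dynamically central syndetic. Then it is an IP set \cite[Section 4.1]{GL1}. So it contains all nonempty subset sums of some $x_1,x_2,x_3$ with $\hi(x_1)<\lo(x_2)$ and $\hi(x_2)<\lo(x_3)$. For some $i\in\{1,2\}$ we have $\rho(\lo(x_3))\ne\hi(x_i)$. By \eqref{eq:junction}, $w(x_i+x_3)$ is even, a contradiction.

Now fix $n\in\N$. Put $t:=\hi(n)$, and let $\varepsilon\in\{0,1\}$ be such that $w(n)+\varepsilon$ is odd. By \eqref{eq:junction}, $A-n$ contains
\[
 B:=\{m\in\N\mid\lo(m)>t,\ w(m)\text{ is even},\ [\rho(\lo(m))=t]=\varepsilon\}.
\]
By Theorem \ref{thmA}, it suffices to show that $B\cup\{0\}$ satisfies \eqref{cond}.

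Let $F\subseteq B$ be finite, and choose $J\ge t$ with $\hi(f)\le J$ for all $f\in F$. Choose $k>J$ with $\rho(k)=t$ if $\varepsilon=1$, and with $\rho(k)=J+1$ if $\varepsilon=0$. Put
\[
 M:=\{m\in\N\mid\lo(m)=k,\ w(m)\text{ is even}\}.
\]
Then $M\subseteq B$. Also $F+M\subseteq B$ by \eqref{eq:junction}, because $t<\hi(f)\le J$ for $f\in F$.

It remains to see that $M$ is syndetic. Choose $k''>k'>k$ with $\rho(k')=k$ and $\rho(k'')\notin\{k,k'\}$. For $y\in\N_0$ and $m=2^k+2^{k''}+2^{k''+1}y$, we have $w(m+2^{k'})=w(m)+1$. So one of $m$ and $m+2^{k'}$ lies in $M$.
\end{proof}

\section{Open questions}\label{sec:open}

The natural final form of Theorem \ref{thmA} would have no hypothesis other than cancellation. We have neither proved nor disproved it.

\begin{question}
In an arbitrary group, or an arbitrary cancellative monoid, is every nonempty set satisfying \eqref{cond} a return-time set?
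\end{question}

Lemma \ref{lem:exact} and Proposition \ref{prop:isolating} do not use admissibility, so it would be enough to establish independent avoidance. Our proof of that property for uncountable groups needs countable normal subgroups, so that labels are constant along windows. It also needs coordinates, to construct the labels. It does not cover, for example, the full symmetric group on $\N$ or the real Heisenberg group with the discrete topology.

Theorem \ref{thmB} describes the effect of a failure of cancellation in commutative monoids. We do not know its noncommutative analogue.

\begin{question}
Is there a combinatorial characterization of return-time sets that is valid in every countable monoid?
\end{question}

\begin{thebibliography}{99}

\bibitem{De} W. Deuber, \emph{Partitionen und lineare Gleichungssysteme}, Math. Z. 133 (1973), 109--123.

\bibitem{DSY} P. Dong, S. Shao, and X. Ye, \emph{Product recurrent properties, disjointness and weak disjointness}, Israel J. Math. 188 (2012), 463--507.

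\bibitem{FG} H. Furstenberg and E. Glasner, \emph{Subset dynamics and van der Waerden's theorem}, Contemp. Math. 215 (1998), 197--203.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{Idempotents in compact semigroups and Ramsey theory}, Israel J. Math. 68 (1989), 257--270.

\bibitem{GJS} S. Gao, S. Jackson, and B. Seward, \emph{Group colorings and Bernoulli subflows}, Mem. Amer. Math. Soc. 241 (2016).

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss, and A. Zucker, \emph{Bernoulli disjointness}, Duke Math. J. 170 (2021), 615--651.

\bibitem{GW} S. Glasner and B. Weiss, \emph{Interpolation sets for subalgebras of $\ell^\infty(\Z)$}, Israel J. Math. 44 (1983), 345--360.

\bibitem{GL1} D. Glasscock and A. N. Le, \emph{Dynamically syndetic sets and the combinatorics of syndetic, idempotent filters}, arXiv:2408.12785.

\bibitem{GL2} D. Glasscock and A. N. Le, \emph{On sets of pointwise recurrence and dynamically thick sets}, arXiv:2602.11426.

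\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{HY} W. Huang and X. Ye, \emph{Dynamical systems disjoint from any minimal system}, Trans. Amer. Math. Soc. 357 (2005), 669--694.

\bibitem{KRS} M. Kennedy, S. Raum, and G. Salomon, \emph{Amenability, proximality and higher-order syndeticity}, Forum Math. Sigma 10 (2022).

\bibitem{Ko} I. Kousek, \emph{A refined structure theorem for polynomial return-time sets in minimal systems}, arXiv:2607.18987.

\bibitem{LY} J. Li and Y. Yang, \emph{Return time sets of minimal points for countable group actions}, arXiv:2610.30554.

\bibitem{XY} H. Xu and X. Ye, \emph{Disjointness with all minimal systems under countable amenable group actions}; Theorem B, as quoted in \cite{LY}.

\end{thebibliography}

\end{document}
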